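\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\KK{{\mathbb K}}
\def\CO{{\mathcal O}}
\def\eps{\varepsilon}
\def\sO{\widetilde{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Softly linear arithmetic modulo triangular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triangular set presents a commutative algebra of dimension $d$ as a tower of
simple extensions. Whether one can multiply and invert in towers of arbitrary
height with $d(\log d)^{O(1)}$ operations is a known open question. We prove
that this is possible for every fixed triangular set over a perfect field,
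radical or not, and for every fixed separable triangular set over any field.
For towers of separable field extensions with steps of polylogarithmic degree,
the same bound holds for a Las Vegas algorithm that receives the tower as part
of its input.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\KK$ be a field and $T_1,\ldots,T_n$ be polynomials such that
$T_i\in\KK[X_1,\ldots,X_i]$ is monic in $X_i$ of degree $d_i\ge2$. The algebra
$$
A=\KK[X_1,\ldots,X_n]/(T_1,\ldots,T_n)
$$
has dimension $d=d_1\cdots d_n$ and comes with a monomial basis. Such algebras
appear whenever roots of polynomials are adjoined one after another. We study
the number of operations in $\KK$ needed to multiply and to invert in this
basis. A bound of the form $\sO(d)=d(\log 2d)^{O(1)}$, with absolute implied
constants, is called \emph{softly linear}.

For fixed $n$ such a bound follows from fast polynomial arithmetic. The
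difficulty is the dependence on $n$: if all $d_i$ equal $2$, then a product has
$3^n$ terms before reduction and $2^n$ terms after it. Xin Li, Marc Moreno Maza
and \'Eric Schost~\cite{LMS} obtained the general bound $4^n\sO(d)$, and Romain
Lebreton~\cite{Le} replaced $4$ by $3$. Developing a deformation method
of~\cite{Sc}, Alin Bostan, Muhammad Chowdhury, Joris van der Hoeven and
Schost~\cite{BCHS} reached $\sO(d)$ for several special families. They singled
out this bound for all triangular sets as the main open problem of the subject.

Over finite fields, Adrien Poteaux and Schost~\cite{PS} treated radical ideals
with bit complexity exponent arbitrarily close to one. For separable towers
over general fields, van der Hoeven and Gr\'egoire Lecerf~\cite{HL19} gave the
bound $d\exp(O(\sqrt{\log d}))$, which is the best published one that we know.
They left open the question of softly linear products and inversions in towers
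of arbitrary height.

In this paper we answer this question for a fixed tower. If $\KK$ is perfect or
the triangular set is separable, then products, invertibility tests and
inverses in $A$ cost $\sO(d)$ operations (Theorem~\ref{main}). There is no
restriction on the height, on the degrees or on the characteristic, and $A$ may
have nilpotent elements. The algorithms use constants that depend on
$T_1,\ldots,T_n$, and the cost of finding these constants is not included in
the bound. For towers of separable field extensions with all $d_i\le\delta$ we
give a second algorithm, whose expected cost is $\delta^{O(1)}\sO(d)$ with all
preparation included (Theorem~\ref{unif}). In particular, a tower of $n$
separable quadratic extensions requires $2^nn^{O(1)}$ operations in total. We
do not obtain softly linear preparation in general, and we do not treat
inseparable triangular sets over imperfect fields or base rings other than
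fields.

To prove Theorem~\ref{main} we deform $A$ to a reduced algebra over
$\KK[[\eps]]$ and compute in its normalization, where every factor is generated
by one element. The passage to these generators is based on the reshaping
technique of Vincent Neiger, Johan Rosenkilde and Grigory
Solomatov~\cite{NRS}; see also~\cite{HL21}. Reshaping is fast for generic data,
and a generic change of generator was used for a related purpose
in~\cite{NSSV}. The additional point here is that reshaping works on singular
branches if one allows denominators. The deformation can be chosen so that all
denominators together cost only $O(\log^2d)$ powers of $\eps$.

Section~\ref{sec1} fixes the model of computation. In Section~\ref{sec2} we
change the generator of a single branch, and in Section~\ref{sec3} we construct
the deformation. Section~\ref{sec4} returns from the normalization by means of
an invariant bilinear form and contains the main theorem. Towers with steps of
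small degree are the subject of Section~\ref{sec5}, which does not depend on
Sections~\ref{sec2}--\ref{sec4}.

\section{Triangular sets and programs}
\label{sec1}

\begin{definition}
A \emph{triangular set} is a sequence $T=(T_1,\ldots,T_n)$, where
$T_i\in\KK[X_1,\ldots,X_i]$ is monic in $X_i$ of degree $d_i\ge2$ and has
degree less than $d_j$ in $X_j$ for $j<i$. Put
$A_i=\KK[X_1,\ldots,X_i]/(T_1,\ldots,T_i)$ and $A=A_n$. The set $T$ is
\emph{separable} if $\partial T_i/\partial X_i$ is invertible in $A_i$ for all
$i$.
\end{definition}

Elements of $A$ are given by their coordinates in the basis
$X_1^{e_1}\cdots X_n^{e_n}$, $0\le e_i<d_i$. Note that $n\le\log_2d$. If $T$ is
separable, then every $A_i$ is a product of separable field extensions of $\KK$.

A \emph{program} over a commutative ring $\Lambda$ is a finite sequence of
additions, subtractions and multiplications, each applied to inputs, to earlier
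results or to constants from $\Lambda$. Its \emph{length} is the number of
operations. We write $\Lambda[X]_{<m}$ for the module of polynomials of degree
less than $m$. The following facts are standard and hold for every $\Lambda$.

\begin{enumerate}
\item[(F1)] A product of two polynomials in three variables, whose degrees are
less than $N_1,N_2,N_3$, is computed by a program of length $\sO(N_1N_2N_3)$;
use~\cite{CK} and Kronecker substitution. In particular, an $N\times N$ Hankel
matrix is applied to a vector in $\sO(N)$ operations.
\item[(F2)] Given monic polynomials whose degrees sum to at most $N$, the
remainders of $f\in\Lambda[X]_{<N}$ modulo all of them are computed by a
program of length $\sO(N)$; see~\cite[Chapters~9 and~10]{GG}.
\item[(F3)] If a linear map $\Lambda^N\to\Lambda^N$ has a program of length
$L$, then its transpose has a program of length $O(L+N)$. Indeed, keeping the
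homogeneous parts of degree one of all intermediate results makes the program
linear, and then the transposition principle~\cite{BLS} applies.
\end{enumerate}

Over a field, with divisions and zero tests allowed, the extended Euclidean
algorithm in degree $N$ takes $\sO(N)$ operations \cite[Chapter~11]{GG}.

\section{Change of generator on a branch}
\label{sec2}

Let $\CO=\KK[[\eps]]$ and $F=\KK((\eps))$. We denote by $v$ the valuation on an
algebraic closure $\overline F$ that extends the valuation of $F$ with
$v(\eps)=1$.

\begin{definition}
A \emph{branch} is the integral closure $S$ of $\CO$ in a finite separable
extension of $F$, provided that the residue field of $S$ is separable over
$\KK$. A \emph{generator} of $S$ is an element $t$ with $S=\CO[t]$.
\end{definition}

A branch is a complete discrete valuation ring and a free $\CO$-module of
finite rank, and it has a generator; see \cite[Chapter~II, Proposition~3, and
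Chapter~III, Proposition~12]{Se}. Let $S$ be a branch of rank $D$. Once a
generator $t$ is chosen, elements of $S$ are stored in the basis
$1,t,\ldots,t^{D-1}$. By (F1) and (F2), a ring operation in $S$ then costs
$\sO(D)$ operations in $\CO$.

We call an $\CO$-submodule $V\subseteq S$ \emph{large} if $S/V$ has length at
most $D$. For example, every submodule containing $\eps S$ is large.

\begin{lemma}\label{frac}
Let $V\subseteq S$ be large and $w\in S$. Then there is $s\in V$ such that
$sw\in V$ and $v(s)<3$.
\end{lemma}

\begin{proof}
Choose a basis $\omega_1,\ldots,\omega_D$ of $S$ such that the elements
$\eps^{k_i}\omega_i$ form a basis of $V$. Let $V_0$ be the span of those
$\omega_i$ for which $k_i\le2$. Then $\eps^2V_0\subseteq V$. Since
$\sum k_i\le D$, the rank of $V_0$ is at least $2D/3$. Hence the map
$$
V_0\to S/V_0,\qquad u\mapsto uw,
$$
has a nonzero kernel. The module $S/V_0$ is torsion free, so this kernel
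contains an element $u\notin\eps V_0$. As $V_0$ is a direct summand, we have
$u\notin\eps S$, that is, $v(u)<1$. Take $s=\eps^2u$.
\end{proof}

\begin{definition}
A \emph{frame} in $S$ is a quadruple $(p,y;a,m)$, where $p,y\in S$ and $a,m$
are positive integers with $am=D$, such that the elements $p^iy^j$ with
$0\le i<a$ and $0\le j<m$ span a large submodule. An element $t\in S$ is
\emph{adapted} to this frame if the submodule
$$
V_e(t)=\langle\, p^iy^jt^l \ : \ 0\le i<a,\ \ 0\le j<e,\ \
0\le l<\lceil m/e\rceil\,\rangle_{\CO}
$$
is large for every integer $e\ge1$.
\end{definition}

\begin{lemma}\label{adapt}
If $|\KK|>2D^3$, then for any two frames in $S$ there is a generator adapted to
both.
\end{lemma}

\begin{proof}
Fix a basis $\omega_1,\ldots,\omega_D$ of $S$ and put $t(z)=\sum z_i\omega_i$.
Consider one of the frames. For $e\ge m$ the module $V_e(t)$ is large for all
$t$, so let $e<m$. The module $V_e(y^e)$ contains all $p^iy^j$ with $i<a$ and
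$j<m$, and thus it is large.

The length of $S/V_e(t(z))$ is the least valuation of a $D\times D$ minor of
the coordinate matrix of the spanning family. These minors are polynomials in
$\CO[z_1,\ldots,z_D]$ of degree at most $D^2$. We have just seen that one of
them, say $\Delta$, has valuation at most $D$ at a point of $\CO^D$. So the
least valuation $\gamma$ of a coefficient of $\Delta$ is at most $D$. The
reduction of $\eps^{-\gamma}\Delta$ modulo $\eps$ is a nonzero polynomial over
$\KK$, and $V_e(t(z))$ is large at every $z\in\KK^D$ where this polynomial does
not vanish.

Similarly, the determinant of $1,t(z),\ldots,t(z)^{D-1}$ is a unit at some
point of $\CO^D$. Its reduction is therefore nonzero, and $t(z)$ is a generator
wherever the reduction does not vanish. Altogether we have fewer than $2D$
nonzero polynomials. Their product has degree at most $2D^3<|\KK|$, so it does
not vanish identically on $\KK^D$.
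\end{proof}

The next lemma eliminates $y$ in favour of $t$. It is a version of reshaping
\cite[Section~3]{NRS} with denominators.

\begin{lemma}\label{resh}
Let $t$ be adapted to a frame $(p,y;a,m)$. Let $\lambda\ge\log_2(2D)$, and let
$b,c$ be positive integers with $bc\le\lambda m$. Then there are $\sigma\in S$
with $v(\sigma)=O(\lambda)$ and a program over $\CO$ of length
$\sO(\lambda^3D)$ which, given $f\in\CO[U,Y,Z]$ of degrees less than
$\lambda a,b,c$, computes $g\in\CO[U,Z]$ with
$$
g(p,t)=\sigma f(p,y,t),\qquad \deg_Ug=O(\lambda a),\qquad \deg_Zg<c+16m.
$$
\end{lemma}

\begin{proof}
Put $b_0=b$. Assume that before step $k$ the current polynomial $f$ has degree
less than $b_k$ in $Y$. If $b_k=1$, we stop. Otherwise let
$h=\lceil b_k/2\rceil$ and $e=\lceil b_k/4\rceil$. Lemma~\ref{frac}, applied to
$V_e(t)$ and $w=y^h$, gives polynomials $G,H\in\CO[U,Y,Z]$ of degrees less than
$a,e,\lceil m/e\rceil$ such that
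$$
G(p,y,t)=s_k,\qquad H(p,y,t)=s_ky^h,\qquad v(s_k)<3.
$$
They do not depend on $f$, and their coefficients are constants of the program.
Write $f=f_0+Y^hf_1$, where $f_0$ and $f_1$ have degree less than $h$ in $Y$,
and replace $f$ by
$$
Gf_0+Hf_1.
$$
This multiplies the value at $(p,y,t)$ by $s_k$. The new degree in $Y$ is less
than
$$
b_{k+1}:=h+e-1\le\frac{3b_k+1}{4}\le\frac78\,b_k.
$$
So there are $O(\log 2b)=O(\lambda)$ steps, and we take $\sigma=\prod s_k$.

At step $k$ the degree in $U$ grows by less than $a$, and the degree in $Z$
grows by less than $m/e\le4m/b_k$. Since $1/b_j\le(7/8)^{k-j}/b_k$ for
$j\le k$, the degree in $Z$ after this step is less than $c+32m/b_k$. As
$b_k\ge2$, this proves the bounds on $g$. Finally,
$b_k(c+32m/b_k)=O(\lambda m)$, so every step costs $\sO(\lambda^2D)$ by (F1).
\end{proof}

\begin{proposition}\label{branch}
There is an absolute constant $\kappa$ with the following property. Let
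$R\subseteq S$ be branches of ranks $a$ and $D=am$, let $r$ be a generator of
$R$, and let $x\in S$ satisfy $\eps S\subseteq R[x]$. Assume that
$|\KK|>2D^3$. Then $S$ has a generator $t$ such that for every integer
$\nu\ge\kappa\log_2(2D)$ the map
$$
R[X]_{<m}\to S,\qquad f\mapsto\eps^\nu f(x),
$$
written in the bases $r^iX^j$ and $t^l$, has a program over $\CO$ of length
$\sO(D)$.
\end{proposition}

\begin{proof}
Every element of $S$ is a root of a monic polynomial of degree $m$ over $R$.
Hence $R[x]$ is spanned by the $r^ix^j$ with $i<a$ and $j<m$, and $(r,x;a,m)$
is a frame. By Lemma~\ref{adapt} there is a generator $t_1$ adapted to it.
Since $S=R[t_1]=\CO[t_1]$, the quadruples $(t_1,r;m,a)$ and $(1,t_1;1,D)$ are
frames as well. Choose a generator $t$ adapted to both of them.

We apply Lemma~\ref{resh} three times, each time with $\lambda=O(\log2D)$.
\begin{enumerate}
\item The frame $(r,x;a,m)$ and the element $t_1$ turn the input into a
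polynomial in $r$ and $t_1$ of degrees $O(a\log2D)$ and $O(m)$.
\item The frame $(t_1,r;m,a)$ and the element $t$ turn it into a polynomial in
$t_1$ and $t$ of degrees $O(m\log2D)$ and $O(a)$.
\item The frame $(1,t_1;1,D)$ and the element $t$ turn it into a polynomial in
$t$ of degree $O(D)$. Here $b=O(m\log2D)$ and $c=O(a)$, and we put $U=1$ in the
result.
\end{enumerate}
After reduction modulo the minimal polynomial of $t$ we obtain $\sigma f(x)$,
where $\sigma\in S$ does not depend on $f$ and $v(\sigma)\le\kappa\log_2(2D)$
for an absolute constant $\kappa$. Since $S$ is a valuation ring,
$\eps^\nu/\sigma$ lies in $S$. One multiplication by this constant completes
the program.
\end{proof}

\section{Deformations with small conductor}
\label{sec3}

Let $\overline\CO$ be the valuation ring of $\overline F$ and $\overline\KK$ be
its residue field. We show that a general linear perturbation of a monic
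polynomial keeps its derivative away from zero at all roots, with a bound that
does not depend on the degree. The proof uses the dual curve of the graph of
the polynomial.

\begin{lemma}\label{dual}
Let $Q\in\overline\CO[X]$ be monic of degree $m\ge2$. Then there is a nonzero
polynomial $\Gamma$ over $\overline\KK$ in two variables, of degree at most
$2m$, with the following property. If $\alpha,\beta\in\KK$ and
$\Gamma(\alpha,\beta)\ne0$, then every root $\xi$ of
$P=Q+\eps(\alpha X+\beta)$ satisfies $v(P'(\xi))\le1$.
\end{lemma}

\begin{proof}
Put $\varphi=-Q'/\eps$ and $\psi=(XQ'-Q)/\eps$. The $2m^2+3m+1$ products
$\varphi^i\psi^j$ with $i+j\le2m$ have degree at most $2m^2$. Hence
$G(\varphi,\psi)=0$ for a nonzero polynomial $G$ over $\overline F$ of degree
at most $2m$. Scale $G$ so that the least valuation of its coefficients is
zero, and let $\Gamma$ be its reduction.

A root $\xi$ of the monic polynomial $P$ lies in $\overline\CO$, and
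$$
\varphi(\xi)=\alpha-P'(\xi)/\eps,\qquad \psi(\xi)=\beta+\xi P'(\xi)/\eps.
$$
If $v(P'(\xi))>1$, then these two elements lie in $\overline\CO$ and have
residues $\alpha$ and $\beta$. Reducing the equality
$G(\varphi(\xi),\psi(\xi))=0$, we get $\Gamma(\alpha,\beta)=0$.
\end{proof}

\begin{proposition}\label{deform}
Let $T$ be a triangular set and $|\KK|>2d$. Then there are
$\alpha_i,\beta_i\in\KK$ such that the polynomials
$P_i=T_i+\eps(\alpha_iX_i+\beta_i)$ satisfy
\begin{equation}\label{der}
v\left(\frac{\partial P_i}{\partial X_i}(\xi)\right)\le1
\end{equation}
for every $i$ and every solution $\xi\in\overline F^{\,i}$ of
$P_1=\ldots=P_i=0$. If $T$ is separable, one can take $P_i=T_i$.
\end{proposition}

\begin{proof}
Assume that $P_1,\ldots,P_{i-1}$ are chosen. They have at most
$d_1\cdots d_{i-1}$ common zeros $\eta$, all with coordinates in
$\overline\CO$. Apply Lemma~\ref{dual} to each $T_i(\eta,X)$. The product of
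the resulting polynomials $\Gamma$ has degree at most $2d$, so it is nonzero at
some $(\alpha_i,\beta_i)\in\KK^2$. If $T$ is separable and $P_i=T_i$ for all
$i$, then the derivative in~(\ref{der}) is a unit of $\overline\CO$.
\end{proof}

Until the statement of Theorem~\ref{main} we assume that $|\KK|>2d^3$ and that
either $\KK$ is perfect or $T$ is separable. Fix $P_1,\ldots,P_n$ as above,
with $P_i=T_i$ in the separable case. The algebra
$$
\widetilde A_i=\CO[X_1,\ldots,X_i]/(P_1,\ldots,P_i)
$$
is a free $\CO$-module with the same monomial basis as $A_i$, and
$\widetilde A_i/\eps\widetilde A_i=A_i$. By~(\ref{der}), the algebra
$\widetilde A_i\otimes F$ is a product of separable extensions of $F$. Let
$B_i$ be the integral closure of $\CO$ in it, so that $B_0=\CO$. Then $B_i$ is
a product of branches. This is clear for perfect $\KK$, and in the separable
case $B_i=A_i[[\eps]]$. We shall see in the next section that
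$\eps^nB_n\subseteq\widetilde A_n$.

\begin{example}
A primitive element of $\widetilde A_n\otimes F$ is not a substitute for the
generators of the branches. Let the characteristic be different from $2$, and
take $T_i=X_i^2$ and $P_i=X_i^2-\eps$. For a $\KK$-linear combination $\theta$
of the $X_i$ we have $\theta^2/\eps\in B_n$, and so
$\theta^{d-2}/\eps^{d/2-1}\in B_n$. If $\theta$ is primitive, then an inclusion
$\eps^NB_n\subseteq\CO[\theta]$ forces $N\ge d/2-1$.
\end{example}

\section{Invariant forms and multiplication}
\label{sec4}

Fix $i$ and a factor $R$ of $B_{i-1}$, of rank $a$ and with a generator $r$.
Put $m=d_i$ and let $P\in R[X]$ be the image of $P_i$. Over the fraction field
of $R$ it is a product of distinct monic irreducible polynomials $Q_j$, whose
coefficients lie in $R$. They correspond to the factors $S_j$ of $B_i$ lying
over $R$. Put $C=\prod S_j$, and let $x=(x_j)\in C$ be the class of $X$.
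By~(\ref{der}), the element $w=\eps/P'(x)$ belongs to $C$. Using the trace
$\Tr\colon C\to R$, define
$$
\ev\colon R[X]_{<m}\to C,\qquad \ev(f)=f(x),
$$
and $J\colon C\to R[X]_{<m}$, where $J(z)$ is the polynomial part of
\begin{equation}\label{interp}
P(X)\sum_{l=0}^{m-1}\Tr(wzx^l)\,X^{-l-1}.
\end{equation}

\begin{lemma}\label{euler}
Both $J\circ\ev$ and $\ev\circ J$ are multiplication by $\eps$. In particular,
$\eps S_j\subseteq R[x_j]$.
\end{lemma}

\begin{proof}
This is the classical computation of Euler. Any $z\in C$ equals $f(x)$ for a
unique polynomial $f$ of degree less than $m$ over the fraction field of $R$.
Summing over the roots $\xi$ of $P$, we have
$$
\frac{\eps f(X)}{P(X)}=\sum_\xi\frac{\eps f(\xi)}{P'(\xi)(X-\xi)}
=\sum_{l\ge0}\Tr(wzx^l)\,X^{-l-1}.
$$
After multiplication by $P$ the terms with $l\ge m$ give only negative powers
of $X$. Thus $J(z)=\eps f$, and both assertions follow.
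\end{proof}

Put $\nu=\lceil\kappa\log_2(2d)\rceil$. To compute $J$ we combine
formula~(\ref{interp}) with transposition, as is done over fields in~\cite{Sh}
and~\cite{PS}.

\begin{proposition}\label{level}
For suitable generators $t_j$ of the branches $S_j$, the maps $\eps^\nu\ev$ and
$\eps^\nu J$ have programs over $\CO$ of length $\sO(am)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{euler}, Proposition~\ref{branch} applies to $R\subseteq S_j$ and
$x_j$. Let $t_j$ be the generator which it provides. To compute
$\eps^\nu\ev(f)$, we reduce $f$ modulo all $Q_j$ by (F2) over $R$ and apply
Proposition~\ref{branch} to each remainder. The ranks of the $S_j$ sum to $am$,
so the length is $\sO(am)$. Let $E$ be the matrix of $\eps^\nu\ev$ over $\CO$.

Let $\rho\colon R\to\CO$ be the coefficient of $r^{a-1}$, and consider the
bilinear form
$$
\langle z,z'\rangle=\rho(\Tr(wzz'))
$$
on $C$. It is invariant, in the sense that it depends only on the product
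$zz'$. Hence its matrix $G$ in the basis formed by the powers of the $t_j$ is
block diagonal with Hankel blocks. By (F1) and (F3), the vector $E^{\top}Gz$ is
computed in $\sO(am)$ operations. Its coordinates are
$$
\langle\eps^\nu r^kx^l,z\rangle=\rho(r^k\tau_l),\qquad\text{where}\quad
\tau_l=\eps^\nu\Tr(wzx^l),\quad 0\le k<a,\quad 0\le l<m.
$$

These values determine $\tau_l$ at the cost of one polynomial product. Indeed,
let $H$ be the minimal polynomial of $r$, and let $\tau=q(r)$ with
$q\in\CO[Y]_{<a}$. The coefficient of $Y^{-1}$ in $Y^kq/H$ is the coefficient
of $Y^{a-1}$ in $Y^kq\bmod H$, which is $\rho(r^k\tau)$. So $q$ is the
polynomial part of $H(Y)\sum_{k<a}\rho(r^k\tau)Y^{-k-1}$. We thus find all
$\tau_l$ in $m\,\sO(a)$ operations. By~(\ref{interp}), one product in $R[X]$
then gives $\eps^\nu J(z)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $T$ be a triangular set over a field $\KK$, and let $d$ be the dimension of
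the algebra $A$ that it defines. Assume that $\KK$ is perfect or $T$ is
separable. Then, in the monomial basis of $A$,
\begin{enumerate}
\item multiplication is computed by a program over $\KK$ of length $\sO(d)$;
\item one can decide whether an element is invertible, and compute its inverse
if it is, with $\sO(d)$ field operations and zero tests, using constants from
$\KK$ that depend only on $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $|\KK|\le2d^3$, we pass to an extension of degree $O(\log d)$ with more than
$2d^3$ elements. An operation in it costs $O(\log^3d)$ operations in $\KK$, and
the extension affects neither products nor invertibility. So we may use the
notation introduced above. Choose generators of the factors of
$B_1,\ldots,B_n$ successively by Proposition~\ref{level}.

Let $M_i$ be the module of polynomials in $X_{i+1},\ldots,X_n$ over $B_i$ of
degree less than $d_j$ in each $X_j$. It is free of rank $d$ over $\CO$, with
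$M_0=\widetilde A_n$ and $M_n=B_n$. Applying $\ev$ and $J$ over every factor of
$B_{i-1}$ and to the coefficient of every monomial in $X_{i+1},\ldots,X_n$, we
obtain maps $\ev_i\colon M_{i-1}\to M_i$ and $J_i\colon M_i\to M_{i-1}$. The
composition $\iota=\ev_n\circ\cdots\circ\ev_1$ is the inclusion of algebras
$\widetilde A_n\subseteq B_n$. By Lemma~\ref{euler}, the map
$\pi=J_1\circ\cdots\circ J_n$ satisfies
\begin{equation}\label{retr}
\pi(\iota(u))=\eps^nu\qquad\text{for all } u\in\widetilde A_n.
\end{equation}
By Proposition~\ref{level}, the maps $\Phi=\eps^{n\nu}\iota$ and
$\Psi=\eps^{n\nu}\pi$ have programs over $\CO$ of length $n\,\sO(d)=\sO(d)$.

We lift elements of $A$ to $\widetilde A_n$ by keeping their coordinates.
By~(\ref{retr}),
$$
\Psi(\Phi(u)\Phi(u'))=\eps^Nuu',\qquad N=3n\nu+n=O(\log^2d).
$$
The product in $B_n$ is computed factor by factor, so the left-hand side has a
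program over $\CO$ of length $\sO(d)$. The coefficient of $\eps^N$ in the
result is the required product in $A$. The program has no divisions, and we may
run it modulo $\eps^{N+1}$. Each of its operations then becomes $O(N^2)$
operations in $\KK$. This proves~(1).

An element of $A$ is invertible if and only if its lift $u$ is, because $\eps$
lies in the Jacobson radical of $\widetilde A_n$. Since $B_n$ is integral over
$\widetilde A_n$, this happens if and only if $\iota(u)$ is invertible in
$B_n$, or equivalently in $B_n/\eps B_n$. Put $N'=n\nu+n+1$. Running $\Phi$
modulo $\eps^{n\nu+N'}$ and shifting the coefficients, we obtain $\iota(u)$
modulo $\eps^{N'}$. The algebra $B_n/\eps B_n$ is given as a product of
quotients of $\KK[Z]$ of total dimension $d$. So the extended Euclidean
algorithm decides invertibility and finds the inverse modulo $\eps$ in $\sO(d)$
operations. Then $O(\log N')$ Newton steps $z\mapsto z(2-\iota(u)z)$ give
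$\iota(u^{-1})$ modulo $\eps^{N'}$. Applying $\Psi$, we get $\eps^{N'-1}u^{-1}$
modulo $\eps^{N'}$. This proves~(2).
\end{proof}

The deformation also gives an explicit bound for the number of bilinear
multiplications.

\begin{corollary}
In the situation of Theorem~\ref{main}, let $\KK$ be infinite. Then the
multiplication tensor of $A$ has rank at most $2(n+1)d$.
\end{corollary}

\begin{proof}
By~(\ref{retr}), a product in $A$ is obtained by $\KK$-linear maps from one
product in the algebra $B_n/\eps^{n+1}B_n$ of dimension $(n+1)d$. Each factor
of this algebra has the form $L[Z]/(Z^e)$ with $L$ separable over $\KK$, and so
it is generated over $\KK$ by one element. By evaluation and interpolation, its
rank is less than twice its dimension.
\end{proof}

\begin{remark}
For a tower of separable field extensions the constants of Theorem~\ref{main}
are found by linear algebra. In Lemma~\ref{adapt} one takes the $\omega_i$
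independent of $\eps$ and chooses the coordinates of $z$ at random from a set
of $4d^3$ elements, extending $\KK$ if necessary. With probability at least
$1/2$ this gives a generator $t$ with $V_e(t)=S$ for all $e$. Then one can take
$G=1$ in Lemma~\ref{resh} and find $H$ from a linear system of size $O(D)$. So
the expected cost of the preparation is polynomial in $d$. In general the
preparation also involves factorization and integral closure over $\CO$, and we
make no claim about its cost.
\end{remark}

\section{Towers with steps of small degree}
\label{sec5}

In this section $T$ is part of the input. We assume that
$\KK=A_0\subset A_1\subset\ldots\subset A_n$ are separable field extensions and
that $d_i\le\delta$ for all $i$. Put $D_i=d_1\cdots d_i$ and let $x_i\in A_i$
be the class of $X_i$. We count field operations, zero tests, and random
choices from a fixed set. This set is $\KK$ if $\KK$ is finite, and consists of
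$2d^2$ elements of $\KK$ otherwise.

As in~\cite{HL19}, we merge consecutive levels by means of primitive elements.
Instead of a single partition of the levels we use nested blocks, indexed as in
a Fenwick tree~\cite{Fe}. The conversions take remainders and norms through the
intermediate fields, which is in the spirit of~\cite{HL18} and of the Graeffe
iteration in~\cite{KL}.

We need the known bounds for short towers. In a tower of height $h$ and degree
$D$, a product costs $4^h\sO(D)$ operations by~\cite{LMS}. Adding one variable,
we multiply polynomials of degree at most $m$ over this tower, and divide them
by monic polynomials, in $4^h\sO(mD)$ operations. The fast extended Euclidean
algorithm needs in addition $O(m)$ inversions of coefficients. An inversion is
itself an extended Euclidean algorithm one level lower. By induction on $h$,
all these tasks cost $2^{O(h)}\sO(mD)$. For $h=O(\log 2n)$ the factor
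$2^{O(h)}$ is polynomial in $\log d$.

\begin{theorem}\label{unif}
There is a Las Vegas algorithm which, given a tower as above and elements
$u,u'\in A_n$ with $u\ne0$, computes $uu'$ and $u^{-1}$ in an expected number
$\delta^{O(1)}\sO(d)$ of operations.
\end{theorem}

\begin{proof}
For $1\le j\le n$ let $2^{s(j)}$ be the largest power of two dividing $j$, and
put $j^*=j-2^{s(j)}$. We shall choose a primitive element $\theta_j$ of $A_j$
over $A_{j^*}$. The \emph{short form} of an element of $A_j$ is defined
recursively as its expression as a reduced polynomial in $\theta_j$ whose
coefficients are elements of $A_{j^*}$ in short form. The \emph{mixed form} is
its expression as a reduced polynomial in $x_j$ whose coefficients are elements
of $A_{j-1}$ in short form. These forms refer to towers of height at most
$2+\log_2n$, so the bounds above apply to them. It remains to convert between
the two forms and to find the $\theta_j$.

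Fix $j$, and write $k=j^*$ and $\theta=\theta_j$. For $k\le i\le j$ let
$Q_i\in A_i[Z]$ be the characteristic polynomial of $\theta$ over $A_i$. It has
degree $D_j/D_i$. We have $Q_j=Z-\theta$, and $Q_{i-1}$ is the norm of $Q_i$
from $A_i$ to $A_{i-1}$. Suppose for the moment that the following data are
stored: the polynomials $Q_i$ and $Q_{i-1}/Q_i$ in mixed form and the traces of
$1,x_i,\ldots,x_i^{d_i-1}$ in short form, for $k<i\le j$; the polynomials $Q_k$
and $1/Q_k'\bmod Q_k$ in short form.

\smallskip
\emph{From the short form to the mixed form.} Let the element be $f_k(\theta)$
with $f_k\in A_k[Z]$. For $i=k+1,\ldots,j$ compute $f_i=f_{i-1}\bmod Q_i$ in
$A_i[Z]$. Its $D_j/D_i$ coefficients appear in mixed form, and for $i<j$ we
convert them to short form. The constant $f_j$ is the required mixed form.

\smallskip
\emph{From the mixed form to the short form.} Given $z\in A_j$, put $g_j=z$ and
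$$
g_{i-1}=\Tr_{A_i/A_{i-1}}\left(g_i\cdot Q_{i-1}/Q_i\right),\qquad
i=j,\ldots,k+1,
$$
where the trace is taken coefficientwise. The $D_j/D_{i-1}$ coefficients of
$g_{i-1}$ appear in short form, and for $i-1>k$ we convert them to mixed form.
By transitivity of the trace,
$$
\frac{g_k}{Q_k}=\Tr_{A_j/A_k}\frac{z}{Z-\theta}.
$$
Taking the residue at $Z=\theta$, we get $z=g_k(\theta)/Q_k'(\theta)$. So one
more product gives the short form of $z$.

\smallskip
\emph{The cost of conversions.} Let $c_jD_j$ be the larger of the two costs.
The polynomials that occur over $A_i$ have degree at most $\delta D_j/D_i$.
Hence the arithmetic at each level costs at most $WD_j$, where
$W=(\delta\log2d)^{O(1)}$. The conversions at level $i$ cost at most
$(D_j/D_i)\,c_iD_i$. Therefore
$$
c_j\le2^{s(j)}W+\sum_{j^*<i<j}c_i.
$$
Put $s=s(j)$. Every index in the sum has $s(i)<s$, and for $0\le l<s$ there are
$2^{s-1-l}$ indices with $s(i)=l$. Induction on $s$ gives
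$$
c_j\le\Bigl(2^s+\sum_{l=0}^{s-1}2^{s-1-l}3^l\Bigr)W=3^sW\le n^2W.
$$
To pass from the monomial basis of $A_j$ to the short form, we convert the
coefficients at levels $1,\ldots,j$ in turn. This costs at most $n^3WD_j$, and
so does the inverse passage.

\smallskip
\emph{The preparation.} We treat $j=1,\ldots,n$ in this order, so that
conversions at the levels below $j$ are available. First we bring the
coefficients of $T_j$ to short form. Then we choose the coordinates of $\theta$
in mixed form at random and compute $Q_{j-1},\ldots,Q_k$. Each norm is a
determinant of size $d_i$ over $A_{i-1}[Z]$. It is found with $O(\delta^4)$
ring operations~\cite{Be}, which may be performed modulo
$Z^{D_j/D_{i-1}+1}$. For $i-1>k$ the result is converted to mixed form.

The element $\theta$ is primitive over $A_k$ if and only if $Q_k$ and $Q_k'$
are coprime. The extended Euclidean algorithm tests this and returns
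$1/Q_k'\bmod Q_k$. If the test fails, we choose $\theta$ again. Each attempt
succeeds with probability at least $1/2$. For finite $\KK$ this holds because
at least half of the elements of a finite field lie in no proper subfield. For
infinite $\KK$ it follows from the Schwartz--Zippel lemma, since the
discriminant of $Q_k$ is a nonzero polynomial of degree at most $d^2$ in the
coordinates of $\theta$. The quotients $Q_{i-1}/Q_i$ are obtained by division,
and the traces from the powers of the companion matrix of $T_i$. By the
estimates above, the whole preparation has expected cost
$\delta^{O(1)}\sO(d)$.

Finally, we bring $u$ and $u'$ to short form, multiply and invert there, and
convert the results to the monomial basis.
\end{proof}

\end{document}
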